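# Occupancy law and finite-size scaling of cluster heterogeneity in percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster heterogeneity $H$ is the number of distinct cluster sizes in a percolation sample. Noh, Lee and Park predicted its finite-size scaling from a heuristic count and simulations. We give a rigorous theory that also identifies the scaling function. In every dimension, and without any scaling hypothesis, the number of clusters of a given large size $s$ is approximately Poisson. If $\lambda_s$ is its mean, the mean of $H$ is $\sum_s(1-e^{-\lambda_s})$ up to an explicit error. A quasi-multiplicativity condition on the one-arm probability then gives the order of $H$ and a law of large numbers. For site percolation on the triangular lattice we prove the data collapse unconditionally and uniformly in $p$, with exponents $d/\tau=182/187$ and $\nu_H=187/72$.

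## I. Introduction

In percolation, each site or each bond of a lattice is open with probability $p$, and the open elements join vertices into clusters. Near the threshold $p_c$, clusters of many sizes coexist. The heterogeneity $H$ measures this by counting the distinct sizes present in a box of $N=L^d$ vertices. Lee, Kim and Park [1] used it to locate a percolation transition.

Scaling theory [2] describes the number of clusters of size $s$ per site by $n_s\simeq s^{-\tau}f(\epsilon s^\sigma)$. Here $\epsilon=p-p_c$, $\tau=1+d/d_f$ and $\sigma=1/(\nu d_f)$, where $d_f$ is the fractal dimension and $\nu$ the correlation length exponent. Noh, Lee and Park [3] predicted the finite-size-scaling (FSS) form

$$H\simeq L^{d/\tau}\mathcal F(\epsilon L^{1/\nu_H}),\qquad \nu_H=(1+d_f/d)\nu. \tag{1}$$

They assume a form for $n_s$, that every size below the crossover $Nn_{s_0}\approx1$ occurs, and that the $r_0$ larger clusters have different sizes. This gives $H\simeq s_0+r_0$.

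Later studies carried the prediction to Ising and Potts clusters [4] and calculated the number of distinct sizes in a model with independently drawn sizes [5]. For independent draws, this is Karlin's occupancy problem [6]. Rigorous work on percolation describes volume tails [7,8], gaps between the largest volumes [9], and critical scaling limits of volumes [10,11]. These results do not determine $H$, which depends on exact coincidences among dependent sizes. We know of no earlier proof of Eq. (1) or of its exponents.

Let $N_s$ be the number of clusters of size $s$ in the box, and put

$$\lambda_s=EN_s,\qquad \Phi=\sum_{s\ge1}(1-e^{-\lambda_s}).$$

In Sec. II we prove, in every dimension, that

$$|EH-\Phi|\le C(\ln N)^3\,\Phi^{5/6} \tag{2}$$

(Theorem 1). Substituting the scaling form of $n_s$ in $\Phi$ leads to

$$\mathcal F(x)=\int_0^\infty\left(1-\exp[-t^{-\tau}f(xt^\sigma)]\right)dt. \tag{3}$$

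In Sec. III we obtain the order and concentration of $H$ from one-arm estimates alone (Theorem 2). In Sec. IV we prove the collapse (1), with the function (3), on the triangular lattice (Theorem 3). Section V discusses consequences and what remains open.

We consider site or bond percolation on $\mathbb Z^d$, $d\ge2$, or on the triangular lattice, drawn as $\mathbb Z^2$ with one family of diagonals. The box has free or periodic boundary conditions. Unless stated otherwise, $p\in[\eta,1-\eta]$, and the positive constants $c,C$ may depend on $d$ and $\eta$. An *element* is a site or a bond, according to the model. The cluster of $x$ is $\mathcal C_x$, and its size is its number of vertices. Distances use the maximum norm, $B_r(z)$ is the ball of radius $r$ about $z$, $B_r=B_r(0)$, and radii are rounded down. We use the Harris and BK inequalities and planar RSW theory as in Ref. [12].

## II. Occupancy law for $H$

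Two clusters *touch* if some closed element is adjacent to both. Touching is the only source of positive correlation between two prescribed clusters. We will show that touching clusters rarely have the same size.

Take $N$ large, and put $\ell=\ln N$ and $j=\lceil20\ell\rceil$. We use the following counting principle twice. Suppose that each configuration of an event admits at least $X$ modifications, each changing at most $Cj$ elements. Suppose also that each outcome arises from at most $Y$ pairs of a configuration and a modification. Then the event has probability at most $C^jY/X$.

### A. Touching clusters

The first lemma is a version of the fluctuation argument of Aizenman, Kesten and Newman, in the ghost-field form developed by Hutchcroft and by Hermon and Hutchcroft [13]. Let $t_m(x)$ count the closed elements adjacent both to $\mathcal C_x$ and to another cluster of size at least $m$.

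**Lemma 1.** $P(|\mathcal C_x|\le w,\ t_m(x)\ge k)\le C\exp(w/m-ck^2/w)$.

*Proof.* Color vertices green independently with probability $1-e^{-1/m}$. Given a configuration in the event, $\mathcal C_x$ has no green vertex with probability at least $e^{-w/m}$. Independently, with probability at least $1/4$, at least half of the counted elements are adjacent to another cluster containing a green vertex.

Explore $\mathcal C_x$ one element at a time, and let $h_1$ be the sum of $\mathbf 1_{\rm open}-p$ over the revealed elements. Alternatively, first explore the clusters of all green vertices and then explore $\mathcal C_x$. Let $h_2$ be the sum over the elements newly revealed in this last stage.

On the event just described, the skipped elements are all closed and number at least $k/2$. Hence $h_2-h_1\ge pk/2$. Each sum is the value of a martingale with bounded increments after at most $Cw$ steps. Azuma's maximal inequality completes the proof. ∎

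Fix an integer $w\ge\ell^7$. A *chain* between connected vertices $x,y$ is a set of open elements, other than $x,y$, such that closing any one separates $x$ from $y$ and leaves $|\mathcal C_x|\le w$.

**Lemma 2.** For some $k_0\le C\ell w^{2/3}$, the probability that a chain of $k_0$ elements exists is $O(N^{-10})$.

*Proof.* Fix $x,y$. Let $m=\lceil C_1w^{2/3}\rceil$ with $C_1\ge1$, and let $k_0=2jm$. By Lemma 1 we can choose $k=C_2w^{2/3}$, with $C_2$ independent of $C_1$, so that

$$\mathcal B=\{|\mathcal C_x|\le w,\ t_m(x)\ge k\}$$

has probability at most $Ce^{-w^{1/3}}$. Discard the configurations from which $\mathcal B$ can be reached by closing at most $j$ elements. Their probability is at most $(CN)^je^{-w^{1/3}}=O(N^{-20})$.

Order a chain along a simple open path from $x$ to $y$, and divide it into $2j$ blocks of $m$ elements. Close one element in each odd block. There are $m^j$ choices.

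To undo this, reopen the elements in order. At each step the next element is adjacent to the current cluster of $x$, which has size at most $w$. It is also adjacent to a different cluster containing the following even block. The current configuration is outside $\mathcal B$, so there are at most $k$ candidates.

The counting principle gives the bound $(Ck/m)^j$, which is at most $e^{-j}$ for large $C_1$. Sum over $x,y$. ∎

**Lemma 3.** Let $s>w$. With probability $1-O(N^{-10})$, every cluster of size $s$ touches at most $C\ell^2w^{2/3}$ clusters with sizes in $[s,s+w]$.

*Proof.* Fix $x$. Consider configurations with no chain of $k_0$ elements, in which $\mathcal C_x$ has size $s$ and touches at least $k$ such clusters. Select a shared closed element for each of them. An element is adjacent to boundedly many clusters. We can therefore retain $ck$ of the clusters so that the element selected for one is adjacent to no other retained cluster.

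Choose $j$ retained clusters and open their selected elements. In the site model, also close the previously open neighbors of these elements that belong neither to $\mathcal C_x$ nor to a chosen cluster. There are at least $(ck/j)^j$ choices. The new cluster $K$ of $x$ has at most $(2j+2)s$ vertices.

Call $D$ a *branch* if $s\le|D|\le s+w$ and, for some element $v\ne x$, it is a component of $K-v$ not containing $x$. Each chosen cluster is a branch, and a branch determines its element $v$. Two branches are nested or disjoint, since their elements cannot each separate the other from $x$. No branch contains two disjoint branches, because $w<s$. Thus the branches form at most $2j+2$ totally ordered families.

Suppose that a chosen branch $D$ strictly contains branches $D_1\supsetneq\dots\supsetneq D_i$. The elements of $D_2,\dots,D_i$ then form a chain in the original configuration. Its ends are a vertex of $D$ adjacent to $v$ and a vertex of $D_i$, and the size condition holds because $|D\setminus D_i|\le w$. Hence $D$ is among the $k_0+1$ smallest members of its family.

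The number of ways to undo the modification is therefore at most

$$C^j\binom{(2j+2)(k_0+1)}{j}\le(Ck_0)^j.$$

The event has probability at most $(Cjk_0/k)^j$. Take $k$ to be a large multiple of $jk_0$ and sum over $x$. ∎

### B. Conditionally independent sizes

We next extract a binomial contribution from each cluster size, a device used for local limit theorems by Penrose and Peres [14]. Divide the box into rectangular cells with sides between 5 and 9. In each cell fix a vertex $v$ with $B_2(v)$ inside the cell. The *switch* of the cell is the bond $\{v,v+e_1\}$ in the bond model and the site $v$ in the site model.

Call the cell *special* if two conditions hold:

- The other bonds at $v$ (bond model), or the neighbors of $v$ other than $v+e_1$ (site model), are closed.
- All remaining elements of the cell, apart from the switch, are open.

Opening the switch of a special cell adds one vertex to one cluster. It does not change which clusters touch, apart from the singleton $\{v\}$.

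Let $\mathcal G$ record everything except the switches of special cells. Ignoring these singletons, the cluster sizes given $\mathcal G$ are independent variables

$$X_i=a_i+\mathrm{Bin}(m_i,p),\qquad m_i\le a_i.$$

The touching relation $i\sim i'$ is determined by $\mathcal G$. Put $q_i(s)=P(X_i=s\mid\mathcal G)$ and $\Lambda_s=\sum_iq_i(s)$, so that $E\Lambda_s=\lambda_s$ for $s\ge2$.

Explore a cluster by revealing a whole cell whenever the exploration first reaches it. Each new cell is special with probability at least $c$, and then supplies a switch to the cluster. A cluster of size $s$ meets at least $s/9^d$ cells. Consequently, for some $c_0>0$,

$$P(|\mathcal C_x|=s,\ \mathcal C_x\text{ has fewer than }c_0s\text{ switches})\le Ce^{-cs}. \tag{4}$$

Now let $s\ge\ell^{18}$ and $w=\lfloor\sqrt s/\ell\rfloor$. If $m_i\ge c_0s$, then

$$q_i(s)\le Cs^{-1/2},\qquad q_i(s)\le Cq_i(t)+e^{-2\ell^2}\quad(s\le t\le s+w). \tag{5}$$

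To see the second bound, we may assume $m_i\le s$. If $s$ is within $\ell\sqrt{m_i}$ of the conditional mean, successive binomial probabilities in this range have ratio $1+O(\ell/\sqrt s)$. Otherwise Hoeffding's inequality applies.

Two distinct prescribed clusters that can coexist without touching are determined by disjoint sets of elements. Therefore

$$EN_s(N_s-1)\le\lambda_s^2+E\sum_{i\sim i'}q_i(s)q_{i'}(s).$$

By Eqs. (4) and (5) and Lemma 3, the last expectation is at most

$$\frac Cw\,E\#\{i\sim i':X_i=s,\ s\le X_{i'}\le s+w\}+O(N^{-8})\le C\ell^2w^{-1/3}\lambda_s+O(N^{-8}).$$

Since $E\Lambda_s^2=EN_s(N_s-1)+E\sum_iq_i(s)^2$, we obtain

$$\operatorname{Var}\Lambda_s\le C\ell^3s^{-1/6}\lambda_s+O(N^{-8}). \tag{6}$$

**Theorem 1.** For every $d\ge2$, $p\in[\eta,1-\eta]$ and $s\ge1$,

$$d_{\rm TV}(N_s,\mathrm{Poisson}(\lambda_s))\le C\ell^3s^{-1/6}\min(1,\lambda_s)+CN^{-8}. \tag{7}$$

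Moreover, Eq. (2) holds, and for every $m\ge1$,

$$E|H-\Phi|\le C\ell^3(\Phi^{5/6}+m^{11/12})+2\sum_{s>m}\lambda_s. \tag{8}$$

*Proof.* For $s<\ell^{18}$, Eq. (7) follows from the trivial bound $\min(1,\lambda_s)$. For larger $s$ we use two standard estimates [15]. Given $\mathcal G$, the distance of $N_s$ from $\mathrm{Poisson}(\Lambda_s)$ is at most $\min(1,\Lambda_s^{-1})\sum_iq_i(s)^2$. The distance of the mixed law $\mathrm{Poisson}(\Lambda_s)$ from $\mathrm{Poisson}(\lambda_s)$ is at most $\min(1,\lambda_s^{-1})\operatorname{Var}\Lambda_s$. Equations (4)–(6) now give Eq. (7).

We have $\Phi\ge c$ and $\sum_s\min(1,\lambda_s)\le2\Phi$. Rearrangement gives $\sum_ss^{-1/6}\min(1,\lambda_s)\le C\Phi^{5/6}$, which proves Eq. (2).

In Eq. (8), the sizes below $\ell^{18}$ contribute at most $C\ell^3\Phi^{5/6}$. For the others, the events $\{N_s=0\}$ are negatively correlated given $\mathcal G$, because

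$$1-q_i(s)-q_i(t)\le(1-q_i(s))(1-q_i(t)).$$

Their conditional fluctuations thus contribute at most $C\sqrt\Phi$. Replacing $P(N_s=0\mid\mathcal G)$ by $e^{-\Lambda_s}$ costs $C\Phi^{5/6}$ in total. Finally,

$$|e^{-\Lambda_s}-e^{-\lambda_s}|\le\min(1,\lambda_s^{-1})\,|\Lambda_s-\lambda_s|.$$

Bound its expectation by Eq. (6) for $s\le m$, and by $2\lambda_s$ for $s>m$. ∎

At the critical point of bond percolation this gives

$$EH=(1+O(L^{-c}))\,\Phi\qquad\text{in every dimension }d\ge2.$$

It suffices to check that $\Phi\ge L^c$. The one-arm probability $\pi(r)=P(0\leftrightarrow\partial B_r)$ satisfies $cr^{1-d}\le\pi(r)\le Cr^{-c}$ at $p_c$. The lower bound is classical, and the upper bound for $d\ge3$ is a recent theorem of Feng [16]. Hence some $s\in[r,r^C]$ has $P(|\mathcal C_0|=s)\ge r^{-C}$. If $r$ is a small power of $L$, then $\lambda_s\ge1$. Equations (4) and (5) give $\lambda_t\ge c$ throughout $[s,s+w]$, so $\Phi\ge c\sqrt r/\ell$.

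## III. FSS theory for $H$

To evaluate $\Phi$, we must exclude the possibility that cluster sizes concentrate on a sparse set of integers. We do so without using planarity.

On the infinite lattice, put

$$n_s=\frac{P(|\mathcal C_0|=s)}s,\qquad \pi(u,r)=P(B_u\leftrightarrow\partial B_r),\qquad M(r)=r^d\pi(r),$$

with $\pi(0)=1$. Fix $0<b\le a<d/2$ with $b\le1$. Throughout this section we assume that, for a scale $R$ and a number $\kappa\ge1$,

$$\pi(u,r)\le\kappa\frac{\pi(r)}{\pi(u)},\qquad \frac1\kappa\Big(\frac ur\Big)^a\le\frac{\pi(r)}{\pi(u)}\le\kappa\Big(\frac ur\Big)^b\qquad(1\le u\le r\le R). \tag{A}$$

We write $X\lesssim Y$ for $X\le C\kappa^CY$, allowing constants to depend on $a,b$. The *density* of a translation-invariant family of finite clusters is its mean number per site, each cluster being assigned to its lexicographically first vertex.

### A. Volume estimates

The following estimates are of a standard kind [7,8]. Let $V_r$ count the vertices $x\in B_r$ with $x\leftrightarrow\partial B_r(x)$.

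**Lemma 4.** For $1\le r\le R$ and each fixed integer $k\ge1$:

(a) The maximal number of disjoint connected open sets of diameter at least $r$ meeting $B_r$ has $k$th moment $\lesssim1$.

(b) $EV_r^k\lesssim M(r)^k$.

(c) $E[|\mathcal C_0|;\operatorname{diam}\mathcal C_0\le2r]\lesssim M(r)\pi(r)$. Hence $P(|\mathcal C_0|\ge cM(r))\lesssim\pi(r)$ and $\sum_{s\ge M(r)}n_s\lesssim r^{-d}$.

(d) If $r\le L/10$, then $\sum_{s\ge M(r)}|\lambda_s-Nn_s|\lesssim(L/r)^{d-1}$.

*Proof.* (a) The claim is trivial if $r\lesssim1$. Otherwise cover $B_r$ by $\lesssim1$ balls of a radius $u$ with $\pi(u,r/4)\le1/2$, and apply BK to each.

(b) Condition (A) gives $M(r)\gtrsim r^{d/2}$ and

$$\sum_{y\in B_{2r}}\pi(|y|/3)^i\lesssim r^d\pi(r)^i\qquad(i=1,2). \tag{9}$$

Distinct vertices $x_1,\dots,x_k$, $k\ge2$, are all counted with probability at most $\prod_i\pi(d_i/3)$, where $d_i$ is the distance from $x_i$ to the nearest other one. Break ties by a fixed order on pairs. The nearest-neighbor graph is then a forest with one mutually nearest pair in each tree. Sum from the leaves using Eq. (9). Each such pair contributes $\lesssim M(r)^2$, and every other vertex contributes $\lesssim M(r)$. This bounds the factorial moments, and hence the moments.

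(c) Use $P(0\leftrightarrow y)\le\pi(|y|/3)^2$, Eq. (9) and Markov's inequality.

(d) The clusters of the box and the finite lattice clusters assigned to it coincide, except for those meeting its boundary. Cover the boundary by $C(L/r)^{d-1}$ balls of radius $r$. On average, each ball meets $\lesssim1$ clusters of size at least $M(r)$ of either kind. This follows from (a) for diameters at least $r$, and from (c) for smaller diameters. ∎

### B. Smoothness of the cluster numbers

Put $S=M(R)$ and $\bar n^W_s=W^{-1}\sum_{i=0}^{W-1}n_{s+i}$.

**Lemma 5.** If $W\le S$ is a power of two, then

$$\sum_{s\ge S}|n_s-\bar n_s^W|\lesssim(W/S)^cR^{-d}.$$

The proof resamples small balls in which a cluster can gain or lose mass. In the plane, open circuits have been used for this purpose [9]. Here uniqueness of an annulus crossing replaces the circuit.

*Proof.* Since $\bar n_s^{2W}=(\bar n_s^W+\bar n_{s+W}^W)/2$, it suffices to prove

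$$\sum_{s\ge S}|\bar n_s^W-\bar n_{s+W}^W|\lesssim(W/S)^cR^{-d} \tag{10}$$

and sum over dyadic scales.

For $W\le S^{1/4}$ use the switches of Sec. II. Shifting a binomial variable with at least $c_0S$ trials by $W$ changes its law by at most $CW/\sqrt S$. Clusters with that many switches have density $\lesssim R^{-d}$. The others contribute at most $Ce^{-cS}$ by Eq. (4). Since $S\gtrsim R^{d/2}$, Eq. (10) follows.

Now let $W>S^{1/4}$. For a small constant $\theta>0$, set

$$T=(S/W)^\theta,\qquad J=T^{(d+1)/b},\qquad \rho=R/T,\qquad A=3d+4.$$

We may assume $T\ge C\kappa^C$ with large $C$, since otherwise Lemma 4(c) suffices. Let $u$ be the least integer with $M(u)\ge WJ^{-A}$, and put

$$m=M(u),\qquad m'=J^{A-1}m,\qquad r=Ju,\qquad r'=J^2u,\qquad Q=\frac S{J^{3d+1}m}.$$

For small $\theta$ we have $u\ge2$, so $m\le2^dWJ^{-A}$. Also $(R/u)^d\ge S/m\ge S/W$. Decreasing $\theta$ therefore ensures that

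$$100r'\le\rho,\qquad J^{A+1}\le(S/W)^{1/2},\qquad Q\ge J.$$

Call a family *rare* if its density is $\lesssim T^{-c}R^{-d}$. A density $\lesssim\rho^{-d}J^{-b}=R^{-d}/T$ qualifies.

*Step 1: independent contributions.* Mark vertices independently with probability $(J^3u)^{-d}$. A mark $z$ is *active* if there is no other mark within distance $3r'$, and the configuration in $B_{r'}(z)\setminus B_r(z)$ has exactly one crossing cluster. Let $\mathcal G$ now record the marks and all elements outside the active inner balls $B_r(z)$. Given $\mathcal G$, these balls carry independent percolation configurations.

A path that enters $B_{r'}(z)$, visits $B_r(z)$ and leaves can be rerouted through the unique crossing cluster. Close all active inner balls, and call the resulting finite clusters of diameter at least $\rho$ *skeletons*. By rerouting, each finite cluster of diameter at least $2\rho$ contains a skeleton, and no cluster contains two. Skeletons have density $\lesssim\rho^{-d}$ by Lemma 4(a).

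The cluster containing a skeleton $K_0$ has size

$$X=|K_0|+\sum_zY_z.$$

The sum is over active marks whose crossing cluster lies in $K_0$. Here $Y_z$ counts the vertices of $B_{r'}(z)$ that are connected to its boundary, but cease to be so when the inner ball is closed. The $Y_z$ are conditionally independent. Let $Z_z$ count those of these vertices that lie in $B_u(z)$. Both $Z_z$ and $Y_z-Z_z$ are increasing functions of the inner configuration.

*Step 2: there are many contributions.* By Lemma 4(c), clusters of size at least $S$ and diameter below $2\rho$ have density $\lesssim T^{2a-d}R^{-d}$, so they are rare.

For a finite cluster $K$ of diameter at least $2\rho$, call a vertex $z$ *useful* if its annulus has exactly one crossing cluster and

$$m/J\le|K\cap B_u(z)|\le Jm.$$

Give $z$ the weight $|K\cap B_u(z)|/|B_u|$. These weights sum to $|K|$. By translation invariance, BK, and independence of disjoint annuli, the weight of nonuseful vertices per site is at most

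$$\pi(r/2)\,\pi(r+1,r')^2\,\pi(2r',\rho)+\frac{m\,\pi(u,\rho)}{J|B_u|}+\frac{EV_u^2\;\pi(3u,\rho)}{Jm|B_u|}\lesssim\pi(\rho)J^{-b}.$$

The three terms correspond to multiple crossings, too little mass and too much mass. In the second we use that a unique crossing allows only one such $K$ to meet $B_u(z)$.

Outside a rare family, a cluster of size at least $S$ thus has useful weight at least $S/2$. It then has at least $|B_u|S/(2Jm)$ useful vertices, and the mean number of marks among them is at least $Q$. A given mark has another within distance $3r'$ with probability at most $CJ^{-d}$. Chebyshev's and Markov's inequalities show that at least $Q/2$ useful vertices are active marks, except with probability $C/J$. Each of them has $Z_z\ge m/J$.

Call a skeleton *good* if

$$\sum_zP(Z_z\ge m/J\mid\mathcal G)\ge\frac QJ,\qquad \sum_zP(Y_z>m'\mid\mathcal G)\le\frac Q{4J}. \tag{11}$$

If the first condition fails, the conditional probability of having $Q/2$ marks with $Z_z\ge m/J$ is at most $2/J$. Since $\sum_zY_z\le X$, skeletons violating the second condition have density at most

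$$\frac{4J}Q\,\frac{\pi(\rho/2)}{m'}=\frac{4\pi(\rho/2)}{SJ}.$$

Consequently, finite clusters of size at least $S$ without a good skeleton are rare.

*Step 3: shifting the size.* Fix $\mathcal G$ and a good skeleton. We have $P(Z_z>0)\le\pi(u,r)\le1/2$. If $y$ is a median of $Y_z-Z_z$, the Harris inequality gives

$$P(Y_z\le y)\ge\tfrac14,\qquad P(Y_z\ge y+m/J)\ge\tfrac12P(Z_z\ge m/J).$$

For independent copies $\tilde Y_z$, Eq. (11) therefore implies

$$\sum_zP(m/J\le Y_z-\tilde Y_z\le m')\ge\frac Q{16J}.$$

We use Ornstein's coupling [17]. Set $Y'_z=\tilde Y_z$ if $|Y_z-\tilde Y_z|\le m'$, and $Y'_z=Y_z$ otherwise. Then $Y'_z$ has the law of $Y_z$. The differences $Y'_z-Y_z$ are independent, symmetric and bounded by $m'\le CW/J$. Their total variance satisfies

$$v^2\ge\frac{m^2Q}{16J^3}\ge\frac{SW}{16J^{2A}}\ge\frac{J^2W^2}{16}.$$

By symmetry, the probability that their partial sums reach $W$ is at least twice the probability that their total is at least $W+m'$. The Berry–Esseen theorem bounds this below by $1-C/J$. Once the partial sums reach $W$, use identical remaining summands. This couples two copies $X,X'$ of the size so that $0\le X'-X-W\le m'$ with probability at least $1-C/J$.

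Let $U$ be independent and uniform on $\{0,\dots,W-1\}$. The laws of $X-U$ and $X-W-U$ are then at total variation distance at most $C/J+m'/W\le C/J$. Good skeletons contribute $\lesssim\rho^{-d}/J$ to Eq. (10). The remaining clusters of size at least $S$ contribute at most twice their density, and they are rare. ∎

### C. Order and concentration of $H$

**Theorem 2.** Assume (A), and let $S=M(R)$. If $R^dS\le\kappa N$, then $\Phi\gtrsim S$. If also $R^dS\ge N/\kappa$, then

$$S\lesssim\Phi\lesssim S,\qquad E|H-\Phi|\lesssim S^{1-c}. \tag{12}$$

*Proof.* The assertions are trivial if $S\lesssim1$. We may thus assume that $S$, $R$ and $L/R$ exceed any required $C\kappa^C$.

Choose $R_1\gtrsim R$ with $\pi(R_1)\ge2\pi(R)$. By Lemma 4(a),

$$P(0\leftrightarrow\partial B_{R_1},\ |\mathcal C_0|<M(R_2))\lesssim M(R_2)R_1^{-d}.$$

Choose $R_2\gtrsim R$, below $R_1$, so that this probability is at most $\pi(R_1)/4$. The event

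$$\mathcal E=\{0\leftrightarrow\partial B_{R_1},\ 0\not\leftrightarrow\partial B_R,\ |\mathcal C_0|\ge M(R_2)\}$$

has probability at least $\pi(R_1)/4$. Cauchy–Schwarz and Lemma 4(c) give

$$\sum_{s\ge M(R_2)}n_s\ge\frac{P(\mathcal E)^2}{E[|\mathcal C_0|;\mathcal E]}\gtrsim R^{-d}.$$

Apply Lemmas 4(d) and 5 at scale $R_2$, with a sufficiently small $W\gtrsim S$. We obtain

$$\sum_{s\ge M(R_2)}\min(\lambda_s,N\bar n_s^W)\gtrsim NR^{-d}.$$

In this range $N\bar n_s^W\lesssim N/(R^dS)$, and $N/(R^dS)\ge1/\kappa$. Dividing by this ratio gives $\sum_s\min(\lambda_s,1)\gtrsim S$, hence $\Phi\gtrsim S$.

Under the additional assumption, Lemma 4(c,d) gives

$$\sum_{s>m}\lambda_s\lesssim S^2/m+S^{1-1/d}\qquad(m\ge S). \tag{13}$$

Taking $m=S$ shows that $\Phi\lesssim S$. Taking $m=S^{25/24}$ in Eq. (8), and using $N\lesssim S^3$ to absorb the logarithms, proves the concentration bound. ∎

Theorem 2 applies in three settings.

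1. On the square and triangular lattices, for sites or bonds, (A) holds with bounded $\kappa$ up to any fixed multiple of the correlation length $\xi(p)$ [7]. The argument of van den Berg and Kesten [18] allows $a=1/2$. This covers all four planar models simulated in Ref. [3].

2. For critical bond percolation on $\mathbb Z^3$, Theorem 1.1 of Guo, Li and Zeng [19] gives (A) for all $R$, with bounded $\kappa$ and $a<1$. Their preprint relies on an estimate from an announced companion paper. With that input, $H/EH\to1$ in probability and $EH\asymp R^3\pi(R)$, where $R^6\pi(R)\asymp L^3$.

3. In any dimension, suppose that $\pi(u,r)=(u/r)^{d-d_f}r^{o(1)}$ at $p_c$, uniformly in $1\le u\le r$, with $d/2<d_f<d$. Then (A) holds with $\kappa=R^{o(1)}$. Taking $R=L^{d/(d+d_f)}$ gives $H=L^{d/\tau+o(1)}$ in probability.

## IV. Percolation in 2D

We now consider site percolation on the triangular lattice, where $p_c=1/2$. Write $\pi_c$ and $M_c$ for $\pi$ and $M$ at $p_c$. Let $\pi_4(R)$ be the critical probability of four alternating arms from a site to distance $R$. We use the following known results.

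**(K1)** The functions $\pi_c$ and $\pi_4$ are regularly varying with indices $-5/48$ and $-5/4$. Critical annulus crossing probabilities converge at each fixed ratio of radii [10,20].

**(K2)** Kesten's theory [7] gives $|\epsilon|\,\xi^2\pi_4(\xi)\asymp1$. For $r\le C\xi$, arm probabilities are comparable to their critical values, and the $p$-derivatives of $\ln\pi(r)$ and $\ln\pi(u,r)$ are $O(r^2\pi_4(r))$. Crossings of the subcritical color decay exponentially on the scale $\xi$. Also,

$$E[|\mathcal C_0|^2;|\mathcal C_0|<\infty]\le CM(\xi)^2\pi(\xi).$$

**(K3)** Suppose that $R\to\infty$ and $\epsilon R^2\pi_4(R)\to x\in\mathbb R$. The oriented cluster boundaries, rescaled by $R$, converge in law to a limit depending only on $x$. The topology is the Hausdorff topology induced by uniform distance between loops. See Ref. [21] for $x=0$ and Theorem 1.1 of Yao [22] for $x\ne0$.

Yao prescribes an exact relation between $p$ and the mesh. It can be met by changing the real number $R$ by a factor $1+o(1)$, since $R^2\pi_4(R)$ is regularly varying with positive index and has only downward jumps.

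### A. Limit of the cluster volumes

We first pass from boundaries to volumes. The proof adapts the critical box-counting method of Refs. [10,11] and the circuit coupling used in Refs. [10,23]. Near-critical limits of clusters as sets appear in Ref. [24].

**Lemma 6.** In the limit of (K3), the measures $R^2\sum_sn_s\delta_{s/M_c(R)}$ converge vaguely on $(0,\infty)$ to a measure $\mu_x$ depending only on $x$.

*Proof.* Take $u\ll r\ll R$ and put $\alpha=\pi(r)/\pi(u,r)$, so that $\alpha\asymp\pi(u)$. For every set $D$ outside $B_r$,

$$P(0\leftrightarrow D)=\big(1+O((u/r)^c)\big)\,\alpha\,P(B_u\leftrightarrow D). \tag{14}$$

Indeed, sample the laws conditioned on $B_u\leftrightarrow D$ and on $B_u\leftrightarrow\partial B_r$ site by site. By the Harris inequality, both can be kept above one unconditioned configuration. Explore inward to the outermost open circuit of that configuration in $B_{r-1}\setminus B_u$. Inside this circuit the two conditional laws agree. The circuit is absent with probability $O((u/r)^c)$. In that case the unexamined ball $B_{u-1}$ bounds either probability of connection to the origin by $\pi(u-1)\le C\alpha$. This proves Eq. (14).

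Let $K^u$ be the set of vertices within distance $u$ of $K$, and let $B$ be a box of radius a fixed multiple of $R$. We claim that

$$E\sum_{\operatorname{diam}K\ge4r}\big(|K\cap B|-\alpha|K^u\cap B|\big)^2\le C_B\big((u/r)^c+r/R\big)M_c(R)^2. \tag{15}$$

Expand the square as a sum over $y,z\in B$. If $|y-z|>10r$, its four terms cancel up to $O((u/r)^c)P(y\leftrightarrow z)$. This follows from Eq. (14) and from BK, which shows that the mean number of clusters meeting both $u$-balls is $1+O((u/r)^c)$ times the probability that one does. For closer pairs, disjoint arms, BK and (A) bound each term by $C\pi(|y-z|)^2$. Summing with Eq. (9) and $a=1/2$ proves Eq. (15).

By (K2),

$$\frac\alpha{\pi_c(R)}=\big(1+O((r/R)^c)\big)\frac{\pi_c(r)}{\pi_c(R)\,\pi_c(u,r)}. \tag{16}$$

By (K1), the last fraction converges when $u/R$ and $r/R$ are fixed.

Let $\psi$ be a Lipschitz function with compact support in $(0,\infty)$. Let $\chi$ be continuous and compactly supported on $\mathbb R^2$, with integral one. If $z_K$ is the center of the bounding box of $K$, translation invariance gives

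$$R^2\sum_sn_s\psi\Big(\frac s{M_c(R)}\Big)=E\sum_{K\text{ finite}}\chi(z_K/R)\,\psi\Big(\frac{|K|}{M_c(R)}\Big)+o(1). \tag{17}$$

With an error vanishing as $\delta\to0$, we may keep only clusters that have diameter at most $R/\delta$ and surround a ball of radius $\delta R$. A cluster of larger diameter meets $c/\delta$ squares of mesh $R$, so these clusters have density $O(\delta R^{-2})$ by Lemma 4(a). Lemma 4(c) removes diameters below $2\delta'R$ for small $\delta'$. By Harris and RSW, the remaining clusters that surround no such ball occupy a fraction at most $C\pi(\delta'R)(\delta/\delta')^c$ of the sites.

The retained clusters converge in the Hausdorff metric. To see this, realize (K3) almost surely. Two macroscopic loops passing through one square of mesh $\gamma R$ produce four alternating arms. The mean number of such squares in $B$ is $o(1/\gamma)$, whereas a macroscopic loop meets at least $c/\gamma$ squares. Thus, with probability tending to one as $\gamma\to0$, each of any two such loops has a point at distance $c\gamma R$ from the other. These loops therefore converge one by one, and winding numbers show that their nesting is preserved. For a loop surrounding a macroscopic ball, the winding number also identifies whether it is the outer boundary of an open cluster.

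If $K$ has outer loop $\Gamma$, then, up to a lattice spacing,

$$\operatorname{dist}(z,K)=\max\Big\{\operatorname{dist}(z,\Gamma)\mathbf 1_{z\text{ outside }\Gamma},\ \sup_{\Gamma'\text{ inside }\Gamma}\operatorname{dist}(z,\Gamma')\mathbf 1_{z\text{ inside }\Gamma'}\Big\}.$$

Each term is continuous in its loop, and a small inner loop contributes at most its diameter. This proves Hausdorff convergence, provided $\delta$ avoids the countably many discontinuity values of the cutoffs. Hence $|K^u|/R^2$ converges jointly with $z_K/R$ for fixed $u/R$. The number of retained clusters is uniformly integrable by Lemma 4(a).

Equations (15) and (16) now approximate Eq. (17), to any desired accuracy, by a convergent sequence whose limit depends only on $x$ and the cutoffs. The lemma follows. ∎

### B. Data collapse

Let $R_L$ be the least integer with $R_L^2M_c(R_L)\ge L^2$. By (K1), $R_L=L^{96/187+o(1)}$. Define

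$$S_L=M_c(R_L)=L^{182/187+o(1)},\qquad \Delta_L=\frac1{R_L^2\pi_4(R_L)}=L^{-72/187+o(1)}.$$

Note that $R_L^2S_L/L^2\to1$.

**Theorem 3.** For site percolation on the triangular lattice,

$$\lim_{L\to\infty}\ \sup_{0\le p\le1}E_p\left|\frac H{S_L}-\mathcal F\Big(\frac{p-1/2}{\Delta_L}\Big)\right|=0. \tag{18}$$

The function $\mathcal F$ is continuous and positive, and it vanishes at $\pm\infty$. It is given by Eq. (3) with $\tau=187/91$ and $\sigma=36/91$, where $t^{-\tau}f(xt^\sigma)$ is the density of $\mu_x$. Moreover, uniformly for $|\epsilon|\le1/4$,

$$EH=L^{o(1)}\min\{L^{182/187},\ |\epsilon|^{-91/36}\}. \tag{19}$$

*Proof.* First let $\epsilon/\Delta_L\to x\in\mathbb R$, and put $g_L(t)=\lambda_{\lceil tS_L\rceil}$. Along a subsequence, choose powers of two $W$ with $W/S_L\to h$, where $h>0$ is arbitrarily small.

Apply Lemmas 4(d) and 5 at a small fixed multiple of $R_L$. On each compact subset of $(0,\infty)$, they put $g_L$ within $O(h^c)+o(1)$ in $L^1$ of $N\bar n^W_{\lceil tS_L\rceil}$. By Lemma 6, the latter converges boundedly and almost everywhere to $\mu_x([t,t+h])/h$. Thus $g_L$ is precompact in $L^1_{\rm loc}$, and every limit is a density of $\mu_x$. Call this density $g_x$.

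In the identity

$$\Phi/S_L=\int_0^\infty(1-e^{-g_L(t)})\,dt,$$

the ranges $t<\delta$ and $t>1/\delta$ contribute $O(\delta)+o(1)$ by Eq. (13). Therefore

$$\Phi/S_L\to\mathcal F(x):=\int_0^\infty(1-e^{-g_x(t)})\,dt.$$

Theorem 2 shows that $0<\mathcal F(x)<\infty$ and that $H/S_L\to\mathcal F(x)$ in mean. Convergence holds along every sequence $\epsilon/\Delta_L\to x$, so $\mathcal F$ is continuous and the convergence is locally uniform.

Replacing $R$ by $kR$ in Lemma 6 and using (K1) gives, for every $k>0$ and almost every $t$,

$$g_x(t)=k^{-187/48}\,g_{k^{3/4}x}(k^{-91/48}t).$$

Define $f(\pm t^\sigma)=t^\tau g_{\pm1}(t)$. Taking $k=|x|^{-4/3}$ proves Eq. (3) for $x\ne0$. At $x=0$ the same identity forces $g_0(t)=f(0)t^{-\tau}$ for a constant $f(0)$.

It remains to treat $\xi\le R_L$. With probability $1-O(L^{-2})$, all clusters except at most one have diameter at most $C\xi\ln L$. Below $p_c$ this follows from exponential decay. Above $p_c$, open crossings of overlapping rectangles of that scale form one net, which meets every larger cluster. For $|\epsilon|>1/4$ this already gives $EH=O(\ln^2L)$.

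Let $|\epsilon|\le1/4$ and fix $\delta>0$. By Lemma 4(b), with probability $1-O(L^{-2})$, all translates of $V_r$ centered in the box, for all $r\le\xi$, are at most $L^\delta M(\xi)$. All but one cluster then have size at most $CL^\delta M(\xi)\ln^2L$. Hence $EH\le L^{o(1)}M(\xi)$.

The matching lower bound follows from Theorem 2 with $R=\xi$ and Eq. (2). Since $M(\xi)=|\epsilon|^{-91/36+o(1)}$, this proves Eq. (19).

Finally, suppose that $|\epsilon|/\Delta_L\to\infty$, so that $T=R_L/\xi\to\infty$. If $\xi\le L^{1/4}$, the preceding bound gives $EH=o(S_L)$. Otherwise split the sizes at $TM(\xi)$. The moment bound in (K2) and Lemma 4(d) give

$$EH\le TM(\xi)+CL^2\xi^{-2}T^{-3}+CL/\xi\le CS_LT^{-1/2}+CL^{3/4}=o(S_L).$$

The same estimate shows that $\mathcal F(x)\to0$ as $|x|\to\infty$. Together with local uniform convergence, this proves Eq. (18). ∎

## V. Summary and Discussion

The mean heterogeneity obeys an occupancy law in every dimension, although cluster sizes are dependent. Condition (A) determines its order and makes $H$ self-averaging. On the triangular lattice, the FSS form predicted by Noh, Lee and Park holds without any hypothesis, with normalizations equal to the predicted powers up to factors $L^{o(1)}$.

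The occupancy law also fixes the critical amplitude. Equation (3) gives

$$\mathcal F(0)=\Gamma(1-1/\tau)\,f(0)^{1/\tau}.$$

Let $s_0=f(0)^{1/\tau}S_L$, the size at which the limiting mean count equals one. Then $H/s_0\to\Gamma(96/187)$ in probability at $p_c$. The estimate $s_0+r_0$ would give the larger constant $187/96$.

The off-critical prediction $H\sim|\epsilon|^{-1/\sigma}\ln L$ of Ref. [3] needs a correction above $p_c$. For bond percolation with fixed $p\in(p_c,1)$, the bound of Aizenman, Delyon and Souillard [25] gives $P(|\mathcal C_0|=s)\ge\exp(-Cs^{(d-1)/d})$ for every $s$. For $s\le c(\ln L)^{d/(d-1)}$ this is at least $1/L$, and the sample contains $c(L/s)^d$ disjoint boxes in which to test the event. With probability tending to one, all these sizes occur. Thus $H\ge c(\ln L)^{d/(d-1)}$, which grows faster than $\ln L$.

Theorem 3 shows that the maximum of $EH$ is asymptotic to $S_L\max\mathcal F$, and that every maximizer $p^*$ satisfies $|p^*-p_c|\le C\Delta_L$. We have not proved that $\mathcal F$ attains its maximum only at negative $x$, which would give the sign and the matching lower bound for the shift observed in Ref. [3]. For $3\le d\le6$, the exponent $d/\tau$ remains conditional on the one-arm power law stated after Theorem 2.
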